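\documentclass{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kr}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The rational Leech problem without strict positivity]
{State space formulas for the rational Leech problem without strict positivity: Maximum entropy solution and all solutions}
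\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ and $K$ be stable rational matrix functions. We show that the maximum entropy solution of the Leech problem $GX=K$, $\|X\|_\infty\leq 1$, is a stable rational matrix function whenever the problem is solvable. This removes the strict positivity hypothesis from a theorem of Frazho, ter Horst and Kaashoek and answers a question they left open. A realization of this solution and its entropy are computed from the largest solution of a linear matrix inequality. The same matrix yields a one-to-one linear fractional description of all solutions, with a rational inner coefficient matrix. The proof uses an extension property of solutions, which also settles a problem of ter Horst for data that need not be rational.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider functions $G\in H^\infty_{m\times p}$ and $K\in H^\infty_{m\times q}$ on the open unit disc $\BD$, with block Toeplitz operators $T_G$ and $T_K$. The \emph{Leech problem} for $G$ and $K$ asks for $X\in H^\infty_{p\times q}$ such that
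\begin{equation}\label{Leech}
G(z)X(z)=K(z)\quad(z\in\BD)\qquad\mbox{and}\qquad \|X\|_\infty\leq 1.
\end{equation}
We call such an $X$ a \emph{solution}. By Leech's theorem \cite{Lch}, a solution exists precisely when the operator
\[
M=T_GT_G^*-T_KT_K^*
\]
is nonnegative. The \emph{entropy} of a solution is the number
\[
\sE(X)=\frac1{2\pi}\int_0^{2\pi}\ln\det\big[I-X(e^{it})^*X(e^{it})\big]\,dt\in[-\infty,0].
\]

Suppose that $G$ and $K$ are rational. If $M\geq0$, then a rational solution exists; see \cite{Trent,tH,FtHK0}. If $M$ is strictly positive, much more is known. For that case Frazho, ter Horst and Kaashoek proved in \cite[Theorem 1.2]{FtHK1} that the solution of maximal entropy is rational, and gave formulas for this solution and its entropy. In \cite{FtHK2} they described all solutions, assuming also that $G$ annihilates no nonzero constant vector. Their formulas are built from $M^{-1}$ and from the stabilizing solution of a Riccati equation, and neither need exist when $M$ is singular. In \cite[Section 1]{FtHK1} they left open whether the maximum entropy solution is rational when $M$ is merely nonnegative.

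We prove that it is, and we obtain state space formulas for this solution and for all other solutions. The only assumption is that the problem is solvable. In particular, we impose no condition on the rank or the zeros of $G$, or of the function
\[
R(\zeta)=G(\zeta)G(\zeta)^*-K(\zeta)K(\zeta)^*\qquad(\zeta\in\BT).
\]

When $M$ is singular, all solutions may have entropy $-\infty$. To cover this case too we use the matrix version of the entropy known from commutant lifting theory; cf.\ \cite[Chapter IV]{FFGK}. For $X\in H^\infty_{p\times q}$ with $\|X\|_\infty\leq1$, let $\Delta(X)$ be the nonnegative $q\times q$ matrix defined by
\[
\ip{\Delta(X)u}{u}=\inf\big\{\|f\|^2-\|T_Xf\|^2 : f\in\ell^2_+(\BC^q),\ f(0)=u\big\}.
\]
The matrix Szeg\H{o} formula, which we shall not need, says that $\sE(X)=\ln\det\Delta(X)$.

As in \cite{FtHK1}, the data are given by an \emph{observable stable realization}
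\begin{equation}\label{real}
\begin{bmatrix}G(z)&K(z)\end{bmatrix}=\begin{bmatrix}D_1&D_2\end{bmatrix}+zC(I_n-zA)^{-1}\begin{bmatrix}B_1&B_2\end{bmatrix}.
\end{equation}
This means that the $n\times n$ matrix $A$ is \emph{stable} (its eigenvalues lie in $\BD$) and that the operator
\[
W:\BC^n\to\ell^2_+(\BC^m),\qquad Wx=(Cx,\,CAx,\,CA^2x,\ldots),
\]
is one-to-one. Introduce the following matrices with $n+m$ rows:
\[
\ba=\begin{bmatrix}A\\C\end{bmatrix},\qquad
\bb_j=\begin{bmatrix}B_j\\D_j\end{bmatrix}\quad(j=1,2),\qquad
\be=\begin{bmatrix}I_n\\0\end{bmatrix}.
\]
For a Hermitian $n\times n$ matrix $Y$ put
\[
L(Y)=\be Y\be^*+\bb_1\bb_1^*-\ba Y\ba^*-\bb_2\bb_2^*.
\]
The inequality $L(Y)\geq0$ takes the place of the Riccati equation in \cite{FtHK1}.

\begin{thm}\label{thmpos}
Let $G$ and $K$ be given by the observable stable realization \eqref{real}. Then $M\geq0$ if and only if $L(Y)\geq0$ for some nonnegative matrix $Y$. In that case the Hermitian solutions of $L(Y)\geq0$ have a largest element $Y_\circ$. This matrix is nonnegative, and
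\begin{equation}\label{defY}
\ip{Y_\circ\xi}{\xi}=\inf\big\{\ip{Mg}{g}: g\in\ell^2_+(\BC^m),\ W^*g=\xi\big\}\qquad(\xi\in\BC^n).
\end{equation}
\end{thm}

Assume $M\geq0$. With ${}^+$ denoting the Moore--Penrose inverse, define
\begin{gather}
\Omega=\be Y_\circ\be^*+\bb_1\bb_1^*,\qquad
\Delta_1=I_p-\bb_1^*\Omega^+\bb_1,\qquad
\Delta_2=I_q-\bb_2^*\Omega^+\bb_2,\label{defOm}\\
\begin{bmatrix}A_\circ&B_\circ\\C_\circ&D_\circ\end{bmatrix}
=\begin{bmatrix}Y_\circ&0\\B_1^*&D_1^*\end{bmatrix}\Omega^+
\begin{bmatrix}A&B_2\\C&D_2\end{bmatrix}.\label{defABCD}
\end{gather}
Let $\nu$ be the least sum of row degrees of a polynomial matrix having the same row space as $\begin{bmatrix}G&K\end{bmatrix}$ over the field of rational functions (the order of this row space in the sense of \cite{Forney}). We write $\delta(\cdot)$ for the McMillan degree. The next theorem is the main result.

\begin{thm}\label{mainthm}
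Let $G$ and $K$ be given by the observable stable realization \eqref{real}, and assume that $M\geq0$. Then $A_\circ$ is stable, and
\begin{equation}\label{defX}
X_\circ(z)=D_\circ+zC_\circ(I_n-zA_\circ)^{-1}B_\circ
\end{equation}
is a solution of the Leech problem for $G$ and $K$. It has the following properties.
\begin{itemize}
\item[\textup{(i)}] Every solution $X$ satisfies $\Delta(X)\leq\Delta_2$, with equality if and only if $X=X_\circ$.
\item[\textup{(ii)}] Every solution $X$ satisfies $\sE(X)\leq\sE(X_\circ)=\ln\det\Delta_2$. Thus a solution of finite entropy exists if and only if $\Delta_2$ is invertible. In that case $X_\circ$ is the only solution of maximal entropy.
\item[\textup{(iii)}] $\delta(X_\circ)\leq\min\big\{\rank Y_\circ,\ \nu,\ \delta\big(\begin{bmatrix}G&K\end{bmatrix}\big)\big\}$.
\item[\textup{(iv)}] If some solution has norm less than one, then $\|X_\circ\|_\infty<1$.
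\end{itemize}
\end{thm}

If $M$ is strictly positive, then $X_\circ$ is the solution found in \cite[Theorem 1.2]{FtHK1}, by uniqueness. The bound in (iii) can be better than the one in \cite{FtHK1} even in that case, because $\nu$ ignores invertible rational left factors common to $G$ and $K$.

As we shall see, $\Delta_1$ and $\Delta_2$ are nonnegative. For $j=1,2$ let $d_j=\rank\Delta_j$, write $\Delta_j=N_jN_j^*$ where $N_j$ has $d_j$ columns, and put $\tilde N_j=N_j(N_j^*N_j)^{-1}$. Set
\[
B_\bullet=-Y_\circ\be^*\Omega^+\bb_1\tilde N_1,\qquad C_\bullet=-\tilde N_2^*\bb_2^*\Omega^+\ba,
\]
and define $\Sigma$ by
\begin{equation}\label{defSigma}
\Sigma(z)=\begin{bmatrix}X_\circ(z)&\Sigma_{12}(z)\\\Sigma_{21}(z)&\Sigma_{22}(z)\end{bmatrix}
=\begin{bmatrix}D_\circ&N_1\\N_2^*&0\end{bmatrix}
+z\begin{bmatrix}C_\circ\\C_\bullet\end{bmatrix}(I_n-zA_\circ)^{-1}\begin{bmatrix}B_\circ&B_\bullet\end{bmatrix}.
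\end{equation}

\begin{thm}\label{thmall}
Under the hypotheses of Theorem \ref{mainthm}, the function $\Sigma$ is inner, $\delta(\Sigma)\leq\rank Y_\circ$, and $\Sigma_{21}$ is outer. The formula
\begin{equation}\label{LFT}
X=X_\circ+\Sigma_{12}Z(I-\Sigma_{22}Z)^{-1}\Sigma_{21}
\end{equation}
defines a bijection from the closed unit ball of $H^\infty_{d_1\times d_2}$ onto the set of all solutions. Furthermore, the following statements hold.
\begin{itemize}
\item[\textup{(i)}] $X$ is rational if and only if $Z$ is rational, and then $\delta(X)\leq\rank Y_\circ+\delta(Z)$.
\item[\textup{(ii)}] $\sE(X)=\ln\det\Delta_2+\sE(Z)$.
\item[\textup{(iii)}] There is exactly one solution if and only if $\Delta_1=0$ or $\Delta_2=0$.
\item[\textup{(iv)}] Let $r$ be the normal rank of $R$. An inner solution exists if and only if $p-q\geq r$. In that case there is a rational inner solution of McMillan degree at most $\rank Y_\circ$.
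\end{itemize}
\end{thm}

The work closest to ours, apart from \cite{FtHK1,FtHK2}, is \cite{tH,FtHK0}. There $K$ is enlarged to $\begin{bmatrix}K&F\end{bmatrix}$ in such a way that $M-T_FT_F^*$ has finite rank, and the lurking isometry method of \cite{BT} is applied to the enlarged problem. We use this construction. In fact, for a minimal realization $X_\circ$ turns out to be the particular solution built in \cite{FtHK0}; see Remark \ref{remold}. What is new about $X_\circ$ is that it is the maximum entropy solution. Whether the enlarged problem yields every solution was posed as an open problem in \cite[Section 0]{tH}; see also \cite[Section 1]{FtHK2}. Theorem \ref{thmext} below gives an affirmative answer in the full generality of \cite{tH}.

Several other tools are classical. Formula \eqref{defY} describes a shorted operator \cite{AT}, and the proof of Theorem \ref{thmpos} is the dynamic programming argument for extremal solutions of linear matrix inequalities \cite{Willems}. Describing solutions by extensions of an isometry, and hence by a formula of the type \eqref{LFT}, goes back to \cite{AG,KKY}. Applied directly to \eqref{Leech}, that method has a state space of dimension $\rank M$, which is infinite unless $R=0$ \cite[Theorem 3.2]{tH}. An embedding into a rational all-pass function was used for the four block problem, optimal solutions included, in \cite{GLDKS}.

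There are four further sections. Section \ref{secext} contains the extension property, for general $H^\infty$ data. From Section \ref{secpos} on the data are rational. Theorem \ref{thmpos} is proved in Section \ref{secpos}. In Section \ref{secmodel} we construct $\Sigma$ and show that \eqref{LFT} gives all solutions. Section \ref{secmain} completes the proofs of Theorems \ref{mainthm} and \ref{thmall}, and ends with an approximation result and an example.

\medskip
\noindent\textbf{Some terminology and notation.} We identify a sequence in $\ell^2_+(\BC^k)$ with the $H^2$ function having these Taylor coefficients, so that $T_X$ is multiplication by $X$. For every $k$, the forward shift on $\ell^2_+(\BC^k)$ is denoted by $S$, and the embedding of $\BC^k$ as the first coordinate by $E$. Thus $EE^*+SS^*=I$. The Hankel operator of $G=\sum z^iG_i$ is $H_G=[G_{i+j+1}]_{i,j\geq0}$. A matrix $H^\infty$ function is \emph{inner} if its values on the unit circle $\BT$ are isometries almost everywhere, and \emph{outer} if its Toeplitz operator has dense range. A rational function is \emph{stable} if it has no poles in the closed unit disc. Matrices with no rows or no columns are allowed.

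\section{An extension property of solutions}\label{secext}

In this section $G\in H^\infty_{m\times p}$ and $K\in H^\infty_{m\times q}$ need not be rational. We assume that $M\geq0$.

\begin{prop}\label{propext}
Let $F\in H^\infty_{m\times r}$, and let $\sL$ be an $S$-invariant subspace of $\ell^2_+(\BC^m)$ such that
\begin{itemize}
\item[\textup{(a)}] $T_G^*Sg=ST_G^*g$, $T_K^*Sg=ST_K^*g$ and $T_F^*Sg=ST_F^*g$ for $g\in\sL$;
\item[\textup{(b)}] $Mg=T_FT_F^*g$ for $g\in\sL$;
\item[\textup{(c)}] $T_F^*\sL$ is dense in $\ell^2_+(\BC^r)$.
\end{itemize}
Then for every solution $X$ of \eqref{Leech} there is a unique $\Psi\in H^\infty_{p\times r}$ such that $G\Psi=F$ and $\big\|\begin{bmatrix}X&\Psi\end{bmatrix}\big\|_\infty\leq1$.
\end{prop}

\begin{proof}[\bf Proof]
Put $D_X=(I-T_XT_X^*)^{1/2}$. Since $T_GT_X=T_K$, we have $T_GD_X^2T_G^*=M$. By (b), $\|D_XT_G^*g\|=\|T_F^*g\|$ for $g\in\sL$. Hence, by (c), there is an isometry $\tau:\ell^2_+(\BC^r)\to\ell^2_+(\BC^p)$ with $\tau T_F^*g=D_XT_G^*g$ for $g\in\sL$. The operator $T=D_X\tau$ satisfies
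\begin{equation}\label{defT}
TT_F^*g=T_G^*g-T_XT_K^*g\qquad(g\in\sL).
\end{equation}
Apply \eqref{defT} to $Sg$ and use (a). This gives $TST_F^*g=STT_F^*g$ for $g\in\sL$. So $TS=ST$ by (c), and $T=T_\Psi$ for some $\Psi\in H^\infty_{p\times r}$. Next, \eqref{defT} and (b) give $T_GT_\Psi T_F^*g=Mg=T_FT_F^*g$ for $g\in\sL$. Hence $G\Psi=F$. Finally, $T_\Psi T_\Psi^*=D_X\tau\tau^*D_X\leq I-T_XT_X^*$, which is the norm bound.

For uniqueness, let $\Psi$ be any function with the stated properties. Put $T'=\begin{bmatrix}T_X&T_\Psi\end{bmatrix}$ and $h=T_G^*g$ with $g\in\sL$. By (b),
\[
\|T'^*h\|^2=\|T_K^*g\|^2+\|T_F^*g\|^2=\|h\|^2.
\]
As $T'$ is a contraction, $T'T'^*h=h$. This is \eqref{defT} with $T_\Psi$ in place of $T$, and by (c) it determines $\Psi$.
\end{proof}

We recall the construction in \cite{tH}. Assume that $R=\Phi^*\Phi$ on $\BT$ for an outer function $\Phi$. The space
\[
\sM_\Phi=\big\{f: T_\Phi^*f\in\overline{\im H_G+\im H_K}\,\big\}
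\]
is invariant under $S^*$, so $\sM_\Phi^\perp=\im T_\Theta$ for an inner function $\Theta$. By \cite[Proposition 2.3]{tH}, $F=\Phi^*\Theta$ is an $H^\infty$ function and $M-T_FT_F^*\geq0$.

\begin{thm}\label{thmext}
For this $F$, the map $\begin{bmatrix}X&\Psi\end{bmatrix}\mapsto X$ is a bijection from the set of solutions of the Leech problem for $G$ and $\begin{bmatrix}K&F\end{bmatrix}$ onto the set of solutions of the Leech problem for $G$ and $K$.
\end{thm}

\begin{proof}[\bf Proof]
We verify the hypotheses of Proposition \ref{propext} for $\sL=\kr H_G^*\cap\kr H_K^*$. This space is $S$-invariant because $H_G^*S=S^*H_G^*$, and likewise for $K$. The identity $T_G^*S-ST_G^*=EE^*H_G^*$ and its analogue for $K$ give the first two equalities in (a).

By definition $\sM_\Phi=(T_\Phi\sL)^\perp$, so $T_\Phi\sL$ is dense in $\im T_\Theta$. Also $T_F^*=T_\Theta^*T_\Phi$. This proves (c), and it shows that $T_\Phi g=T_\Theta T_F^*g$ for $g\in\sL$. For such $g$ we obtain
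\[
T_F^*Sg=T_\Theta^*ST_\Theta T_F^*g=ST_F^*g,\qquad T_FT_F^*g=T_\Phi^*T_\Phi g=T_Rg.
\]
The first equality completes (a). The second gives (b), since $T_R=M+H_GH_G^*-H_KH_K^*$.
\end{proof}

\section{Proof of Theorem \ref{thmpos}}\label{secpos}

From now on $G$ and $K$ are given by the observable stable realization \eqref{real}. Put $\Xi(z)=\begin{bmatrix}zC(I_n-zA)^{-1}&I_m\end{bmatrix}$. Then
\begin{equation}\label{Xi}
\Xi\bb_1=G,\quad \Xi\bb_2=K,\quad \Xi(z)\ba=C(I_n-zA)^{-1},\quad \Xi(z)\be=z\,\Xi(z)\ba.
\end{equation}
For a matrix $\bb$ with $n+m$ rows, let $T_{\bb}$ be the Toeplitz operator of the function $\Xi\bb$. For $g\in\ell^2_+(\BC^m)$ put
\[
v(g)=\begin{bmatrix}W^*S^*g\\E^*g\end{bmatrix}\in\BC^{n+m}.
\]
We have $W=EC+SWA$, and $T_{\bb}E=ED+SWB$ if $\bb$ has blocks $B$ and $D$. Therefore
\begin{equation}\label{basic}
W^*g=\ba^*v(g),\qquad W^*S^*g=\be^*v(g),\qquad E^*T_{\bb}^*g=\bb^*v(g).
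\end{equation}
Since $S^*T_{\bb}^*=T_{\bb}^*S^*$, the last identity gives
\begin{equation}\label{step}
\|T_{\bb}^*g\|^2=\|\bb^*v(g)\|^2+\|T_{\bb}^*S^*g\|^2.
\end{equation}

\begin{lem}\label{lemstein}
Let $Y$ be Hermitian and put $M_Y=M-WYW^*$. Then
\begin{equation}\label{stein}
\ip{M_Yg}{g}-\ip{M_YS^*g}{S^*g}=\ip{L(Y)v(g)}{v(g)}\qquad(g\in\ell^2_+(\BC^m)).
\end{equation}
If $L(Y)=\bb\bb^*$, then $M_Y=T_{\bb}T_{\bb}^*$.
\end{lem}

\begin{proof}[\bf Proof]
Formula \eqref{stein} follows from \eqref{basic} and from \eqref{step} for $\bb_1$ and $\bb_2$. If $L(Y)=\bb\bb^*$, then \eqref{step} and \eqref{stein} show that the quadratic form of $M_Y-T_{\bb}T_{\bb}^*$ takes the same value at $g$ and at $S^*g$. Since $S^{*l}g\to0$ as $l\to\infty$, this form is zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmpos}]
If $Y$ is Hermitian and $L(Y)\geq0$, then $M\geq WYW^*$ by Lemma \ref{lemstein}. In particular, $M\geq0$ if also $Y\geq0$.

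Conversely, assume $M\geq0$. The operator $W^*$ is onto, with right inverse $W(W^*W)^{-1}$. The right side of \eqref{defY} is the squared distance from $M^{1/2}W(W^*W)^{-1}\xi$ to $M^{1/2}\kr W^*$. It is therefore the quadratic form of a nonnegative matrix $Y_\circ$. By construction $M_{Y_\circ}\geq0$, and
\begin{equation}\label{infzero}
\inf\{\ip{M_{Y_\circ}g}{g}:W^*g=\xi\}=0\qquad(\xi\in\BC^n).
\end{equation}
Let $v=(\xi,y)\in\BC^n\oplus\BC^m$. If $W^*g'=\xi$, then $g=Ey+Sg'$ satisfies $v(g)=v$, and \eqref{stein} gives $\ip{L(Y_\circ)v}{v}\geq-\ip{M_{Y_\circ}g'}{g'}$. Hence $L(Y_\circ)\geq0$ by \eqref{infzero}. Finally, any Hermitian $Y$ with $L(Y)\geq0$ satisfies $M\geq WYW^*$, so $Y\leq Y_\circ$ by \eqref{defY}.
\end{proof}

For the rest of the paper we assume $M\geq0$. Let $r=\rank L(Y_\circ)$, and write
\[
L(Y_\circ)=\bb_3\bb_3^*,\qquad \bb_3=\begin{bmatrix}B_3\\D_3\end{bmatrix},\qquad F=\Xi\bb_3,
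\]
where $\bb_3$ has $r$ columns and so is one-to-one. By Lemma \ref{lemstein},
\begin{equation}\label{split}
M=WY_\circ W^*+T_FT_F^*.
\end{equation}
The next lemma depends on $Y_\circ$ being the largest solution.

\begin{lem}\label{lemF}
The matrix $\begin{bmatrix}\ba&\bb_3\end{bmatrix}$ is one-to-one, and $r$ is the normal rank of $R$. Furthermore, $F$ and $\sL=\kr W^*$ satisfy the hypotheses of Proposition \ref{propext}.
\end{lem}

\begin{proof}[\bf Proof]
We first prove the implication
\begin{equation}\label{inj}
Wx+T_F\phi=0\quad\Longrightarrow\quad x=0\ \mbox{ and }\ \phi=0.
\end{equation}
By \eqref{infzero} and \eqref{split} there are vectors $g_l$ with $W^*g_l=x$ and $T_F^*g_l\to0$. Then
\[
\|x\|^2=\ip{Wx}{g_l}=-\ip{\phi}{T_F^*g_l}\to0.
\]
So $x=0$ and $T_F\phi=0$. Applying $E^*$ and $S^*$ to the latter equation gives $D_3E^*\phi=0$ and $WB_3E^*\phi+T_FS^*\phi=0$. By what was just proved, $B_3E^*\phi=0$ and $T_FS^*\phi=0$. Since $\bb_3$ is one-to-one, $E^*\phi=0$. Repeating the argument with $S^*\phi$, $S^{*2}\phi,\ldots$ yields $\phi=0$.

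If $\ba x+\bb_3y=0$, then multiplication by $\Xi$ gives $Wx+T_FEy=0$. Hence $x=0$ and $y=0$. Next, $T_F$ is one-to-one by \eqref{inj}. So the rational function $F$ annihilates no nonzero polynomial vector, and its normal rank is $r$. By \eqref{Xi}, $FF^*=\Xi L(Y_\circ)\Xi^*=R$ on $\BT$. Thus $R$ has normal rank $r$.

The space $\sL$ is $S$-invariant because $W^*S=A^*W^*$. For $g\in\sL$ we have $v(Sg)=0$. So $E^*T_{\bb}^*Sg=0$ by \eqref{basic}, that is, $T_{\bb}^*Sg=ST_{\bb}^*g$. This gives (a), and (b) follows from \eqref{split}. If $\phi\perp T_F^*\sL$, then $T_F\phi\in\sL^\perp=\im W$, and $\phi=0$ by \eqref{inj}. This proves (c).
\end{proof}

\begin{remark}\label{remQ}
The matrix $Y_\circ$ is the unique maximizer of the trace subject to $L(Y)\geq0$, so it can be found by semidefinite programming. It can also be obtained from Riccati equations. Let $P_j$ solve $P_j-AP_jA^*=B_jB_j^*$. By \cite[Lemma 4.2]{FtHK1}, $M=T_R+W(P_2-P_1)W^*$. Replacing $M$ in \eqref{defY} by $M+\varepsilon^2I$ and letting $\varepsilon\downarrow0$ gives
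\[
Y_\circ=\lim_{\varepsilon\downarrow0}Q_\varepsilon^{-1}+P_2-P_1,\qquad Q_\varepsilon=W^*(T_R+\varepsilon^2I)^{-1}W.
\]
Here $Q_\varepsilon$ is the stabilizing solution of the Riccati equation for $R+\varepsilon^2I$; see \cite[Remark 1.3]{FtHK1}. If $T_R$ is strictly positive, one may take $\varepsilon=0$. Then $Y_\circ$ is the matrix $Q^{-1}+P_2-P_1$ of \cite[Theorem 1.1]{FtHK1}.
\end{remark}

\section{The finite dimensional state space model}\label{secmodel}

We use standard facts about a Hilbert space contraction
\[
\sU=\begin{bmatrix}\mathsf A&\mathsf B\\\mathsf C&\mathsf D\end{bmatrix}:\sX\oplus\BC^s\to\sX\oplus\BC^t
\]
and its \emph{transfer function} $\mathsf D+z\mathsf C(I-z\mathsf A)^{-1}\mathsf B$. For $z\in\BD$ and $f\in\BC^s$, the equation $\sU(zx,f)=(x,y)$ has a unique solution $(x,y)$, and $y$ is the value at $z$ of the transfer function applied to $f$. The transfer function lies in the closed unit ball of $H^\infty_{t\times s}$. Conversely, every function in that ball is the transfer function of a co-isometry \cite{dBR}.

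Let $k=\rank Y_\circ$, and write $Y_\circ=\Upsilon\Upsilon^*$, where $\Upsilon$ is $n\times k$ and one-to-one. Put
\[
V_1=\begin{bmatrix}\be\Upsilon&\bb_1\end{bmatrix},\qquad
V_2=\begin{bmatrix}\ba\Upsilon&\bb_2&\bb_3\end{bmatrix},\qquad
\Lambda(z)=C(I_n-zA)^{-1}\Upsilon.
\]
The identity $L(Y_\circ)=\bb_3\bb_3^*$ and the formulas \eqref{Xi} give
\begin{equation}\label{V12}
V_1V_1^*=\Omega=V_2V_2^*,\qquad
\Xi V_1=\begin{bmatrix}z\Lambda&G\end{bmatrix},\qquad
\Xi V_2=\begin{bmatrix}\Lambda&K&F\end{bmatrix}.
\end{equation}
It follows that $U=V_1^*\Omega^+V_2$ is a partial isometry with initial space $\im V_2^*$ and final space $\im V_1^*$, and that $V_1U=V_2$.

\begin{lem}\label{lemSigma}
The matrices $\Delta_1$ and $\Delta_2$ are nonnegative, $d_1-d_2=p-q-r$, and $A_\circ$ is stable. The function $\Sigma$ is inner and has a realization of order $k$. Moreover, $GX_\circ=K$ and $G\Sigma_{12}=0$.
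\end{lem}

\begin{proof}[\bf Proof]
The orthogonal projection onto $\kr V_j$ is $\Pi_j=I-V_j^*\Omega^+V_j$. Let $\iota_1$ be the embedding of $\BC^p$ into $\BC^k\oplus\BC^p$, and $\iota_2$ that of $\BC^q$ into $\BC^k\oplus\BC^q\oplus\BC^r$. Then $\iota_j^*\Pi_j\iota_j=\Delta_j$, so $\Delta_j\geq0$. The map $\iota_j^*$ is one-to-one on $\kr V_j$. For $j=1$ this holds because $\be\Upsilon$ is one-to-one, and for $j=2$ because $\begin{bmatrix}\ba\Upsilon&\bb_3\end{bmatrix}$ is one-to-one by Lemma \ref{lemF}. Hence $\dim\kr V_j=d_j$. Consequently $\tau_j=\Pi_j\iota_j\tilde N_j$ is an isometry from $\BC^{d_j}$ onto $\kr V_j$, and $\iota_j^*\tau_j=N_j$. The matrix
\[
\widehat U=\begin{bmatrix}U&\tau_1\\\tau_2^*&0\end{bmatrix}:
(\BC^k\oplus\BC^q\oplus\BC^r)\oplus\BC^{d_1}\to(\BC^k\oplus\BC^p)\oplus\BC^{d_2}
\]
is therefore unitary. Comparing dimensions gives $d_1-d_2=p-q-r$.

Put $\rho=\Upsilon^*\be^*\Omega^+$ and $\alpha=\rho\ba\Upsilon$. Deleting from $\widehat U$ the block column that corresponds to $\BC^r$ leaves the isometry
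\begin{equation}\label{coll}
\begin{bmatrix}
\alpha&\rho\bb_2&-\rho\bb_1\tilde N_1\\
C_\circ\Upsilon&D_\circ&N_1\\
C_\bullet\Upsilon&N_2^*&0
\end{bmatrix}.
\end{equation}
We have $A_\circ=\Upsilon\rho\ba$, $B_\circ=\Upsilon\rho\bb_2$ and $B_\bullet=-\Upsilon\rho\bb_1\tilde N_1$. In particular $\Upsilon\alpha=A_\circ\Upsilon$, and so the transfer function of \eqref{coll} is $\Sigma$.

The matrix $\alpha$ is a contraction. Suppose $\alpha x=\lambda x$ with $|\lambda|=1$. Since \eqref{coll} is an isometry, $C_\circ\Upsilon x=0$. The first block row of $V_1U=V_2$ then gives $A\Upsilon x=\Upsilon\alpha x=\lambda\Upsilon x$. As $A$ is stable, $x=0$. Thus $\alpha$ is stable. The matrices $A_\circ=\Upsilon(\rho\ba)$ and $\alpha=(\rho\ba)\Upsilon$ have the same nonzero eigenvalues, so $A_\circ$ is stable too.

Now let $|z|\leq1$, $f\in\BC^q$ and $w\in\BC^{d_1}$. The equations
\begin{equation}\label{sys}
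(x,y)=U(zx,f,0)+\tau_1w,\qquad w'=\tau_2^*(zx,f,0)
\end{equation}
have a unique solution $(x,y,w')$, and $(y,w')=\Sigma(z)(f,w)$. Since $\widehat U$ is unitary,
\begin{equation}\label{energy}
\|f\|^2+\|w\|^2-\|y\|^2-\|w'\|^2=(1-|z|^2)\|x\|^2.
\end{equation}
Hence $\Sigma$ is inner. Finally, apply $\Xi(z)V_1$ to the first equation in \eqref{sys}. Using \eqref{V12}, $V_1U=V_2$ and $V_1\tau_1=0$, we get
\[
z\Lambda(z)x+G(z)y=z\Lambda(z)x+K(z)f.
\]
Thus $G(z)\big(X_\circ(z)f+\Sigma_{12}(z)w\big)=K(z)f$ for all $f$ and $w$.
\end{proof}

\begin{prop}\label{propall}
Formula \eqref{LFT} defines a bijection from the closed unit ball of $H^\infty_{d_1\times d_2}$ onto the set of all solutions, and $X$ is rational if and only if $Z$ is rational. Furthermore, with $\Gamma=(I-\Sigma_{22}Z)^{-1}\Sigma_{21}$,
\begin{equation}\label{defect}
I-X^*X=\Gamma^*(I-Z^*Z)\Gamma\qquad\mbox{a.e.\ on }\BT.
\end{equation}
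\end{prop}

\begin{proof}[\bf Proof]
We divide the argument into three parts.

\smallskip\noindent\emph{Each $Z$ gives a solution.}
By the Schwarz lemma $\|\Sigma_{22}(z)\|\leq|z|$. So $I-\Sigma_{22}Z$ is invertible in $\BD$. Its determinant is a nonzero $H^\infty$ function, so it is also invertible a.e.\ on $\BT$. The function $X$ in \eqref{LFT} satisfies $GX=K$ by Lemma \ref{lemSigma}, and
\[
\Sigma\begin{bmatrix}I\\Z\Gamma\end{bmatrix}=\begin{bmatrix}X\\\Gamma\end{bmatrix}.
\]
By \eqref{energy}, $I-X^*X\geq\Gamma^*(I-Z^*Z)\Gamma\geq0$ pointwise in $\BD$, and \eqref{defect} holds on $\BT$.

\smallskip\noindent\emph{The function $X$ determines $Z$.}
The matrix $\Sigma_{12}(0)=N_1$ is one-to-one and $\Sigma_{21}(0)=N_2^*$ is onto. Near $0$ the function $Z'=Z(I-\Sigma_{22}Z)^{-1}$ is therefore given by
\[
Z'=(N_1^*\Sigma_{12})^{-1}N_1^*(X-X_\circ)N_2(\Sigma_{21}N_2)^{-1},
\]
and $Z=(I+Z'\Sigma_{22})^{-1}Z'$. Hence $Z$ is determined by $X$, and is rational if $X$ is. Clearly $X$ is rational if $Z$ is.

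\smallskip\noindent\emph{Each solution comes from some $Z$.}
Let $X$ be a solution. By Lemma \ref{lemF} and Proposition \ref{propext}, there is a $\Psi$ such that $\tilde X=\begin{bmatrix}X&\Psi\end{bmatrix}$ has norm at most one and $G\tilde X=\begin{bmatrix}K&F\end{bmatrix}$. Let $\sU:\sX\oplus\BC^{q+r}\to\sX\oplus\BC^p$ be a co-isometry with transfer function $\tilde X$, and put $O(z)=\mathsf C(I-z\mathsf A)^{-1}$. Then
\begin{equation}\label{lurk}
\begin{bmatrix}zO(z)&I_p\end{bmatrix}\sU=\begin{bmatrix}O(z)&\tilde X(z)\end{bmatrix}.
\end{equation}
Since $\sU\sU^*=I$, this gives $I-\tilde X(z)\tilde X(\lambda)^*=(1-z\bar\lambda)O(z)O(\lambda)^*$. Together with \eqref{V12} we obtain, for $z,\lambda\in\BD$,
\begin{align*}
G(z)O(z)O(\lambda)^*G(\lambda)^*
&=\frac{G(z)G(\lambda)^*-K(z)K(\lambda)^*-F(z)F(\lambda)^*}{1-z\bar\lambda}\\
&=\Lambda(z)\Lambda(\lambda)^*.
\end{align*}
The vectors $\Lambda(\lambda)^*y$ span $\BC^k$, because $W\Upsilon$ is one-to-one. Hence the assignment $\Lambda(\lambda)^*y\mapsto O(\lambda)^*G(\lambda)^*y$ extends to an isometry from $\BC^k$ into $\sX$. We use it to write $\sX=\BC^k\oplus\sX_0$. Then $G(z)O(z)=\begin{bmatrix}\Lambda(z)&0\end{bmatrix}$.

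Regard $\sU$ as a map from $(\BC^k\oplus\BC^q\oplus\BC^r)\oplus\sX_0$ to $(\BC^k\oplus\BC^p)\oplus\sX_0$. Multiplying \eqref{lurk} on the left by $G(z)$ and using \eqref{V12} yields
\[
\Xi(z)\begin{bmatrix}V_1&0\end{bmatrix}\sU=\Xi(z)\begin{bmatrix}V_2&0\end{bmatrix}\qquad(z\in\BD).
\]
By observability, $\Xi$ annihilates no nonzero constant vector. So the factor $\Xi(z)$ can be cancelled. Taking adjoints, we see that the isometry $\sU^*$ agrees with $U^*$ on $\im V_1^*$ and maps this space onto $\im V_2^*$. Therefore it maps $\kr V_1\oplus\sX_0$ into $\kr V_2\oplus\sX_0$. It follows that there is a contraction $\sU_0:\sX_0\oplus\BC^{d_2}\to\sX_0\oplus\BC^{d_1}$ such that, for $s\in\BC^k\oplus\BC^q\oplus\BC^r$ and $x_0\in\sX_0$,
\begin{equation}\label{U0}
\sU(s,x_0)=(Us+\tau_1w,\,x_0'),\qquad\mbox{where}\quad (x_0',w)=\sU_0(x_0,\tau_2^*s).
\end{equation}
Let $Z$ be the transfer function of $\sU_0$.

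Fix $z\in\BD$ and $f\in\BC^q$. Since $\tilde X$ is the transfer function of $\sU$, there are $x\in\BC^k$ and $x_0\in\sX_0$ with
\[
\sU\big((zx,f,0),\,zx_0\big)=\big((x,X(z)f),\,x_0\big).
\]
Put $w'=\tau_2^*(zx,f,0)$. By \eqref{U0} there is a vector $w$ such that $(x_0,w)=\sU_0(zx_0,w')$ and such that \eqref{sys} holds with $y=X(z)f$. Thus
\[
w=Z(z)w',\qquad X(z)f=X_\circ(z)f+\Sigma_{12}(z)w,\qquad w'=\Sigma_{21}(z)f+\Sigma_{22}(z)w.
\]
Eliminating $w$ and $w'$ gives \eqref{LFT}.
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{thmall}}\label{secmain}

The link between the entropy and the matrix $\Delta_2$ is the following lemma. The sequences in it do not depend on $X$.

\begin{lem}\label{lemvar}
For each $u\in\BC^q$ there are sequences $f_l\in\ell^2_+(\BC^q)$ and $g_l\in\ell^2_+(\BC^m)$ such that $f_l(0)=u$ and, for every solution $X$,
\begin{equation}\label{var}
\lim_{l\to\infty}\Big(\|f_l\|^2-\|T_Xf_l\|^2+\|T_G^*g_l-T_Xf_l\|^2\Big)=\ip{\Delta_2u}{u}.
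\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
Put $J(f,g)=\|f\|^2-2\re\ip{T_Kf}{g}+\|T_G^*g\|^2$. For a solution $X$ we have $T_GT_X=T_K$, so the expression in parentheses in \eqref{var} equals $J(f_l,g_l)$. It therefore suffices to show that $\ip{\Delta_2u}{u}$ is the infimum of $J(f,g)$ over all $g$ and all $f$ with $f(0)=u$.

Write $J(f,g)=\|f-T_K^*g\|^2+\ip{Mg}{g}$, and let $v=v(g)$. By \eqref{basic} and \eqref{step}, the minimum over $f$ is
\[
\|u-\bb_2^*v\|^2+\ip{Mg}{g}
=\|u\|^2-2\re\ip{\bb_2u}{v}+\|\bb_1^*v\|^2+\ip{MS^*g}{S^*g}.
\]
Every $v\in\BC^{n+m}$ occurs as $v(g)$. For fixed $v$, the only constraint on $S^*g$ is $W^*S^*g=\be^*v$. By \eqref{defY}, the infimum over all $g$ with $v(g)=v$ is
\[
\|u\|^2-2\re\ip{\bb_2u}{v}+\ip{\Omega v}{v}.
\]
By \eqref{V12}, $\im\bb_2\subset\im\Omega$. So the minimum over $v$ is attained at $v=\Omega^+\bb_2u$, and it equals $\ip{\Delta_2u}{u}$.
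\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{mainthm} and \ref{thmall}]
Lemma \ref{lemSigma} and Proposition \ref{propall} show that $A_\circ$ is stable, that $\Sigma$ is inner with $\delta(\Sigma)\leq k$, and that \eqref{LFT} is a bijection onto the set of solutions. The choice $Z=0$ gives $X_\circ$. Below, $f_l$ and $g_l$ are the sequences of Lemma \ref{lemvar} for a given $u\in\BC^q$.

\smallskip\noindent\emph{The matrix $\Delta(X_\circ)$ and the function $\Sigma_{21}$.}
Formula \eqref{var} shows at once that $\Delta(X)\leq\Delta_2$ for every solution $X$. On $\BT$ we have $I-X_\circ^*X_\circ=\Sigma_{21}^*\Sigma_{21}$. Also $\Sigma_{21}(0)=N_2^*$. Hence, if $f(0)=u$,
\begin{equation}\label{lower}
\|f\|^2-\|T_{X_\circ}f\|^2=\|T_{\Sigma_{21}}f\|^2
=\ip{\Delta_2u}{u}+\|T_{\Sigma_{21}}f-EN_2^*u\|^2.
\end{equation}
Thus $\Delta(X_\circ)=\Delta_2$. Comparing \eqref{lower} with \eqref{var} for $X=X_\circ$ gives
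\begin{equation}\label{limits}
T_{\Sigma_{21}}f_l\to EN_2^*u,\qquad T_G^*g_l-T_{X_\circ}f_l\to0.
\end{equation}
As $N_2^*$ is onto, the closure of $\im T_{\Sigma_{21}}$ contains $E\BC^{d_2}$. This closure is $S$-invariant, so $\Sigma_{21}$ is outer.

\smallskip\noindent\emph{Uniqueness of the maximizer.}
Let $X$ be a solution with $\Delta(X)=\Delta_2$, and let $Z$ be its parameter. Then \eqref{var} forces $T_G^*g_l-T_Xf_l\to0$. By \eqref{limits}, $T_{X-X_\circ}f_l\to0$. Evaluate at $z\in\BD$, and use \eqref{LFT} and the first limit in \eqref{limits}. This gives
\[
\Sigma_{12}(z)Z(z)\big(I-\Sigma_{22}(z)Z(z)\big)^{-1}N_2^*u=0.
\]
Here $u$ is arbitrary, $N_2^*$ is onto, and $\Sigma_{12}(z)$ is one-to-one for $z$ near $0$. Hence $Z=0$. This proves Theorem \ref{mainthm}(i).

\smallskip\noindent\emph{The entropy.}
If $d_2<q$, then \eqref{defect} shows that $\det(I-X^*X)=0$ a.e.\ on $\BT$, for every solution $X$. Both sides in Theorem \ref{thmall}(ii) are then $-\infty$. Let $d_2=q$. By \eqref{defect}, a.e.\ on $\BT$,
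\[
\ln\det(I-X^*X)=\ln|\det\Sigma_{21}|^2-\ln|\det(I-\Sigma_{22}Z)|^2+\ln\det(I-Z^*Z).
\]
Since $\Sigma_{21}$ is outer, the stable rational function $\det\Sigma_{21}$ has no zeros in $\BD$. By Jensen's formula, the first term on the right has mean value $\ln\det\Delta_2$. For $z\in\BD$ the eigenvalues of $I-\Sigma_{22}(z)Z(z)$ lie in the open right half plane. So the trace of the principal logarithm of $I-\Sigma_{22}Z$ is analytic in $\BD$, vanishes at $0$, and has bounded imaginary part. It therefore belongs to $H^2$, and the second term has mean value zero. This proves Theorem \ref{thmall}(ii). Since $\sE(Z)\leq0$, with equality only for $Z=0$, Theorem \ref{mainthm}(ii) follows.

\smallskip\noindent\emph{McMillan degrees.}
We have $\delta(X_\circ)\leq\delta(\Sigma)\leq\rank Y_\circ\leq n$. By Theorem \ref{mainthm}(i), $X_\circ$ depends only on the set of solutions. So we may compute it from a minimal realization, which gives $\delta(X_\circ)\leq\delta\big(\begin{bmatrix}G&K\end{bmatrix}\big)$. The equation $GX=K$ says that the rows of $\begin{bmatrix}G&K\end{bmatrix}$ annihilate $\left[\begin{smallmatrix}X\\-I\end{smallmatrix}\right]$. Hence we may also replace $\begin{bmatrix}G&K\end{bmatrix}$ by any polynomial matrix with the same row space. The McMillan degree of a polynomial matrix is at most the sum of its row degrees, so $\delta(X_\circ)\leq\nu$. This proves Theorem \ref{mainthm}(iii).

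If $Z$ is rational, connect a minimal realization of $Z$ in feedback with the realization \eqref{coll}. This is possible because $\Sigma_{22}(0)=0$, and it gives a realization of $X$ of order $k+\delta(Z)$. With Proposition \ref{propall} this proves Theorem \ref{thmall}(i).

\smallskip\noindent\emph{Strict contractivity.}
Let $X$ be a solution with $c=1-\|X\|_\infty^2>0$. By \eqref{var},
\[
c\|u\|^2\leq c\limsup_{l\to\infty}\|f_l\|^2\leq\ip{\Delta_2u}{u}.
\]
So $d_2=q$, and the sequence $f_l$ has a weak limit point $f$. By \eqref{limits}, $\Sigma_{21}(z)f(z)=N_2^*u$ in $\BD$. Thus the rational function $\Sigma_{21}^{-1}N_2^*u$ belongs to $H^2$, and so it has no pole on $\BT$. This holds for every $u$, and $N_2^*$ is invertible. Hence $\Sigma_{21}$ is invertible at each point of $\BT$. As $I-X_\circ^*X_\circ=\Sigma_{21}^*\Sigma_{21}$ there, $\|X_\circ\|_\infty<1$. This proves Theorem \ref{mainthm}(iv).

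\smallskip\noindent\emph{Unique solutions and inner solutions.}
The unit ball of $H^\infty_{d_1\times d_2}$ is a single point precisely when $d_1d_2=0$. This is Theorem \ref{thmall}(iii). The rational function $\Sigma_{21}$ is onto at $0$, so $\Gamma$ is onto a.e.\ on $\BT$. By \eqref{defect}, $X$ is inner if and only if $Z$ is inner. An inner $Z$ exists if and only if $d_1\geq d_2$, and then $Z$ can be taken constant. By Lemmas \ref{lemF} and \ref{lemSigma}, $d_1\geq d_2$ means $p-q\geq r$, with $r$ the normal rank of $R$. This proves Theorem \ref{thmall}(iv).
\end{proof}

\begin{remark}\label{remold}
Let \eqref{real} be minimal, so that $\im W=\im H_G+\im H_K$. According to \cite[Theorem 1.1]{FtHK0}, the function $F$ of Theorem \ref{thmext} satisfies $M-T_FT_F^*=W(P_3+P_2-P_1)W^*$ for a certain Gramian $P_3$. The proof of Theorem \ref{thmext} shows that $T_F^*\kr W^*$ is dense. Hence \eqref{defY} gives $Y_\circ=P_3+P_2-P_1$. The partial isometry in \cite[Theorem 1.2]{FtHK0} is then $V_1^+V_2$, formed with $Y_\circ^{1/2}$ in place of $\Upsilon$. So the solution constructed there is $X_\circ$.
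\end{remark}

\begin{remark}
The solution $X_\circ$ is a limit of the solutions in \cite{FtHK1}. For $\varepsilon>0$ replace $G$ by $\begin{bmatrix}G&\varepsilon I_m\end{bmatrix}$. Then $M$ becomes the strictly positive operator $M+\varepsilon^2I$. Let $\hat X_\varepsilon$ be the maximum entropy solution of this problem, and let $X_\varepsilon$ consist of its first $p$ rows. Then $X_\varepsilon\to X_\circ$ locally uniformly in $\BD$ as $\varepsilon\downarrow0$.

Indeed, $\left[\begin{smallmatrix}X_\circ\\0\end{smallmatrix}\right]$ solves the new problem, so Theorem \ref{mainthm}(i) gives $\Delta(X_\varepsilon)\geq\Delta(\hat X_\varepsilon)\geq\Delta_2$. Also $\|GX_\varepsilon-K\|_\infty\leq\varepsilon$. Let $X$ be a locally uniform limit of $X_\varepsilon$ along a sequence $\varepsilon\downarrow0$. Then $X$ is a solution, and $T_{X_\varepsilon}f\to T_Xf$ weakly along this sequence for every $f$. Hence $\Delta(X)\geq\Delta_2$, and $X=X_\circ$. Montel's theorem now gives the convergence.
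\end{remark}

\begin{example}
Let $G(z)=\begin{bmatrix}1+z&1\end{bmatrix}$ and $K(z)=z$. Here $R(\zeta)=|1+\zeta|^2$ vanishes at $-1$, so $T_R$ and $M$ are not strictly positive and \cite{FtHK1,FtHK2} do not apply. Take
\[
A=0,\quad C=1,\quad B_1=\begin{bmatrix}1&0\end{bmatrix},\quad D_1=\begin{bmatrix}1&1\end{bmatrix},\quad B_2=1,\quad D_2=0.
\]
Then $L(Y)=\left[\begin{smallmatrix}Y&1\\1&2-Y\end{smallmatrix}\right]$, which is nonnegative only for $Y=1$. Thus $Y_\circ=1$, and
\[
\Omega=\begin{bmatrix}2&1\\1&2\end{bmatrix},\qquad
\Delta_1=\frac13\begin{bmatrix}1&-1\\-1&1\end{bmatrix},\qquad
\Delta_2=\frac13,\qquad A_\circ=-\frac13.
\]
The maximum entropy solution and the general solution are
\[
X_\circ(z)=\frac1{3+z}\begin{bmatrix}1+z\\z-1\end{bmatrix},\qquad
X(z)=\frac{1}{3+z-zZ(z)}\begin{bmatrix}(1+z)(1-Z(z))\\z-1+(1+2z)Z(z)\end{bmatrix},
\]
where $Z$ ranges over the closed unit ball of $H^\infty$. The maximal entropy is $-\ln3$. Since $\|X_\circ(-1)\|=1$, Theorem \ref{mainthm}(iv) shows that every solution has norm exactly one.
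\end{example}

\end{document}
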